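\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\chio}{\chi_{\mathrm{o}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Proper Odd Colourings of Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper colouring is \emph{odd} if every non-isolated vertex sees some colour an odd number of times on its neighbourhood. Kashima and Ozeki showed that every $k$-tree has an odd colouring with $k+2\lfloor\log_2 k\rfloor+3$ colours, and conjectured that $k+2$ colours suffice. We prove this conjecture in a stronger form: every chordal graph with clique number $\omega$ has an odd colouring with $\omega+1$ colours. The bound is attained for every $\omega\ge 2$.
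\end{abstract}

\section{Introduction}

A proper colouring of a graph $G$ is an \emph{odd colouring} if, for every non-isolated vertex $v$, some colour occurs an odd number of times on $N(v)$. We write $\chio(G)$ for the least number of colours in such a colouring. The notion is due to Petru\v{s}evski and \v{S}krekovski~\cite{PS}, and much of the work on it concerns two conjectures. The first~\cite{PS} is that $\chio(G)\le5$ for planar graphs, where the current bound is $7$~\cite{JLS}. The second, by Caro, Petru\v{s}evski and \v{S}krekovski~\cite{CPS}, is that $\chio(G)\le\Delta+1$ for connected graphs of maximum degree $\Delta\ge3$.

Both conjectures predict that the parity condition costs one colour more than the corresponding classical theorem, namely the Four Colour Theorem and Brooks' theorem. Nothing of the kind holds for all graphs. The graph obtained from $K_n$ by subdividing each edge once is bipartite, yet it needs at least $n$ colours, since the two neighbours of a vertex of degree two must be coloured differently. In particular, $\chio$ is not bounded in terms of the clique number $\omega$ on perfect graphs.

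Chordal graphs behave better. A theorem of Cranston, Lafferty and Song~\cite{CLS} on minor-closed classes gives $\chio(G)\le 2k+1$ for graphs of treewidth $k$, and hence $\chio(G)\le 2\omega(G)-1$ for chordal graphs. Hossain, Kumar, Tripathi and Baig~\cite{HKTB} recently found several classes on which $\chio$ stays close to $\omega$. The work closest to ours concerns \emph{$k$-trees}, the chordal graphs built from $K_{k+1}$ by repeatedly joining a new vertex to a clique of size $k$.

\begin{theorem}[Kashima and Ozeki~\cite{KO}]
Every $k$-tree $G$ satisfies $\chio(G)\le k+2\lfloor\log_2k\rfloor+3$. If $k\in\{2,3\}$, then $\chio(G)\le k+2$.
\end{theorem}

They conjectured that, here too, one additional colour is always enough.

\begin{conjecture}[\cite{KO}]\label{conj:KO}
Every $k$-tree $G$ satisfies $\chio(G)\le k+2$.
\end{conjecture}

\noindent\textbf{Our contribution.}
We prove Conjecture~\ref{conj:KO} and extend it to all chordal graphs.

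\begin{theorem}\label{thm:main}
Every chordal graph $G$ satisfies $\chio(G)\le\omega(G)+1$.
\end{theorem}

One step of our proof resembles an idea of Belmonte, Harutyunyan, K\"ohler and Melissinos~\cite{BHKM}. They study a different problem, that of partitioning a graph into induced subgraphs with all degrees odd.\footnote{Such partitions are also called odd colourings. Here the term always refers to the proper colourings defined above.} To treat interval graphs, they cut the graph into pieces, each having a vertex adjacent to the whole piece. That vertex takes care of the parities inside its piece, and at most one parity defect is passed on to the next piece.

We work with the branches of an elimination ordering. If some attachment vertex is adjacent to a whole branch, then its colour is seen exactly once by every vertex of the branch. In a lowest branch with no such vertex, the only parity conditions left therefore lie on a single clique. We meet all but one of them and then deal with the last defect at the top of the branch.

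The difficulty is that this clique may carry $\omega$ conditions, while there is only one spare colour. In Section~\ref{sec:ext} we show that one spare colour suffices whenever the conditions can be matched to distinct colours. The proof uses Kempe changes, carried out so that the spare colour can be used again and again. In Section~\ref{sec:chordal} we combine this with Hall's theorem to prove Theorem~\ref{thm:main}. In Section~\ref{sec:ktrees} we deduce the value of $\chio$ for every $k$-tree, and the two conjectures of~\cite{PS,CPS} for chordal graphs.

\section{Preliminaries}

All graphs are finite and simple. For $X\subseteq V=V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. A vertex is \emph{complete} to $X$ if it is adjacent to every vertex of $X$. Symmetric difference is denoted by $\sd$.

Given a colouring, let $O(u,X)$ be the set of colours that occur an odd number of times on $N(u)\cap X$. We call $u$ \emph{happy} if $O(u,V)\ne\emptyset$. For any set $X$, this is equivalent to $O(u,X)\ne O(u,V\setminus X)$.

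We use Hall's theorem in its deficiency form: if every subset $Y$ of one side $U$ of a bipartite graph has at least $|Y|-d$ neighbours, then some matching covers all but at most $d$ vertices of $U$.

\medskip
\noindent\textbf{Branches.}
A graph is \emph{chordal} if it has no induced cycle of length at least four. The vertices of a chordal graph can be ordered as $v_1,\dots,v_n$ so that the earlier neighbours of each vertex $v$ form a clique $K(v)$~\cite{FG}. We fix such an ordering. The \emph{branch} $B(v)$ is the vertex set of the component containing $v$ in the subgraph induced by $v$ and all later vertices.

\begin{lemma}\label{lem:branch}
The following hold for every vertex $v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N(B(v))=K(v)$. In particular, a vertex outside $B(v)$ with a neighbour in $B(v)$ is adjacent to $v$.
\item If $y$ is later than $v$, then $B(y)$ is contained in $B(v)$ or disjoint from it.
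\item Each component of $G[B(v)\setminus\{v\}]$ is a branch $B(w)$ with $v\in K(w)\subseteq K(v)\cup\{v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $K(v)\subseteq N(B(v))$. Any $u\in N(B(v))$ is earlier than $v$. Take a shortest path from $u$ to $v$ with interior in $B(v)$. If it had interior vertices, the latest of them would be later than its two neighbours on the path. These would then be adjacent, giving a shorter path. This proves~(i).

The set $B(y)$ in (ii) is connected and consists of vertices later than $v$, so it lies in $B(v)$ as soon as it meets $B(v)$. For (iii), let $w$ be the earliest vertex of the component. The component is then $B(w)$. Its neighbourhood contains $v$ and is contained in $K(v)\cup\{v\}$, so (i) applies.
\end{proof}

The vertices $w$ in (iii) are the \emph{children} of $v$. We call $v$ \emph{covered} if some vertex of $K(v)$ is complete to $B(v)$, and \emph{exposed} otherwise.

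\begin{lemma}\label{lem:covered}
If $v$ is covered, then all vertices of $B(v)$ are happy in every proper colouring of $B(v)\cup K(v)$.
\end{lemma}

\begin{proof}
Let $a\in K(v)$ be complete to $B(v)$. No other vertex of $B(v)\cup K(v)$ has the colour of $a$, so each vertex of $B(v)$ sees this colour exactly once.
\end{proof}

\noindent\textbf{Kempe chains.}
In a properly coloured set $X$, a \emph{$(\gamma,\delta)$-chain} is a component of the subgraph induced by the vertices of $X$ with colour $\gamma$ or $\delta$. To \emph{switch} the chain is to exchange the two colours on it.

\begin{lemma}\label{lem:kempe}
Let $C$ be a $(\gamma,\delta)$-chain in a chordal graph, and let $u\notin C$. If $u$ has no neighbour of colour $\delta$ in $C$, then $u$ has at most one neighbour in $C$.
\end{lemma}

\begin{proof}
Otherwise take a path in $C$ joining two distinct neighbours of $u$, as short as possible. Both ends have colour $\gamma$, so it has length at least two. Together with $u$ it forms an induced cycle of length at least four.
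\end{proof}

\section{Extensions with one spare colour}\label{sec:ext}

In this section $G$ is chordal and colours are taken from a set of size $q\ge\omega(G)+1$. Let $F$ be a union of branches, and let $c$ be a proper colouring of $N(F)$. A colour $\gamma$ is \emph{available} to a vertex $u\notin F$ if $u$ has a neighbour $y\in F$ such that no neighbour of $y$ outside $F$ has colour $\gamma$.

Let $U\subseteq V\setminus F$, and let each $u\in U$ be given a set of colours $g(u)$. This set stands for the parities that $u$ receives from outside $F$. Once $F$ is coloured, we say that $u$ is \emph{odd in $\gamma$} if $\gamma\in g(u)\sd O(u,F)$, and \emph{even in $\gamma$} otherwise.

\begin{theorem}\label{thm:ext}
Let $\mu$ be a colour not used on $N(F)$. Suppose that all but at most $d$ vertices $u\in U$ are assigned a colour $\gamma_u\ne\mu$ available to $u$, and that these colours are distinct. Let $L$ be the set of assigned colours. Then $c$ extends to a proper colouring of $F\cup N(F)$ in which
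\begin{enumerate}[label=\textup{(\alph*)}]
\item all but at most $d$ vertices of $U$ are odd in some colour of $L$, and
\item the remaining vertices of $U$ have no neighbour of colour $\mu$ in $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first colour $F$ without using $\mu$. For each assigned vertex $u$, let $y_u$ be the earliest neighbour of $u$ in $F$ that has no neighbour of colour $\gamma_u$ outside $F$. Since $B(y_u)\subseteq F$, we have $u\in K(y_u)$. Each vertex of $K(y_u)\cap F$ is thus a neighbour of $u$ earlier than $y_u$, and so has a neighbour of colour $\gamma_u$ outside $F$. Hence no proper extension of $c$ uses $\gamma_u$ on $K(y_u)$.

Let $Y$ be the set of all the vertices $y_u$. For $y\in Y$ put $L(y)=\{\gamma_u:y_u=y\}$. These sets partition $L$. Colour the vertices of $F$ in order. When a vertex $y$ is reached, its coloured neighbours are those in $K(y)$. If $y\in Y$, give it a colour from $L(y)$. Otherwise give it any colour other than $\mu$ that is missing from $K(y)$, which is possible as $|K(y)|\le q-2$. Call the resulting proper colouring $\varphi$.

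Next we decide which colours will serve which vertices. Consider the partitions of $U$ into a set $U_0$ and sets $U(y)$, $y\in Y$, such that
\[
 |U_0|\le d,\qquad |U(y)|=|L(y)|,\qquad U(y)\subseteq N(y).
\]
The given assignment yields one such partition. A vertex of $U(y)$ is \emph{content} if, under $\varphi$, it is odd in some colour of $L(y)$. Give each content vertex of $U(v_i)$ weight $i$, and all other vertices weight zero. Choose a partition of maximum total weight. Call $y\in Y$ \emph{active} if some vertex of $U(y)$ is not content.

\begin{claim}\label{cl:exchange}
Let $y$ be active and let $b$ be a neighbour of $y$. Suppose that $b\in U_0$, or that $b\in U(x)$ with $y\in B(x)\setminus\{x\}$. Then, under $\varphi$, the vertex $b$ is even in every colour of $L(y)$.
\end{claim}

\begin{claimproof}
Suppose not, and exchange $b$ with a vertex $u\in U(y)$ that is not content. The new partition is admissible: if $b\in U(x)$, then $u$ has the neighbour $y$ in $B(x)$, so $u$ is adjacent to $x$. The weight of $b$ strictly increases, because $y$ is later than $x$ or $b$ had weight zero. The weight of $u$ was zero. This contradicts the choice of the partition.
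\end{claimproof}

We now process $Y$ from its latest vertex to its earliest. Nothing is done at an inactive vertex. At an active vertex $y$ we only switch chains of $B(y)$ whose two colours lie in $L(y)\cup\{\mu\}$. This has two consequences. First, when $y$ is reached, neither $y$ nor any vertex of $K(y)$ has been recoloured. No colour of $L(y)\cup\{\mu\}$ then occurs on $K(y)=N(B(y))$, so all the switches keep the colouring proper. Second, parities in the colours of $L(y)$ change only while $y$ is being processed.

Let $y$ be active. Let $P$ be the set of vertices of $U(y)$ that are currently even in all colours of $L(y')$, for every $y'$ already processed. We verify below that, at this moment,
\begin{equation}\label{eq:inv}
 \text{no vertex of $P$ has a neighbour of colour $\mu$ in $B(y)$.}\tag{$*$}
\end{equation}
Go through the colours of $L(y)$, taking $\varphi(y)$ last, and stop as soon as $P$ is empty. For the current colour $\gamma$, use the first of the following rules that applies.
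\begin{enumerate}[label=(R\arabic*)]
\item If some vertices of $P$ are odd in $\gamma$, remove them from $P$.
\item If some vertex of $P$ has a neighbour of colour $\gamma$ in $B(y)$, switch the $(\gamma,\mu)$-chain of $B(y)$ containing that neighbour. By \eqref{eq:inv} and Lemma~\ref{lem:kempe}, each vertex of $P$ has at most one neighbour in this chain. Those with one become odd in $\gamma$, and we remove them from $P$. The others still satisfy \eqref{eq:inv}.
\item Otherwise $\gamma\ne\varphi(y)$, since $y$ still has colour $\varphi(y)$ and is complete to $P$. Switch the $(\varphi(y),\gamma)$-chain of $B(y)$ containing $y$. By Lemma~\ref{lem:kempe}, each vertex of $P$ has $y$ as its only neighbour in this chain, so it becomes odd in $\gamma$. Remove all vertices from $P$.
\end{enumerate}
Each step removes at least one vertex, and initially $|P|\le|L(y)|$, so $P$ ends up empty. A colour takes part in no switch after its own step. Hence every removed vertex stays odd in the colour for which it was removed.

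\begin{claim}\label{cl:bystander}
Suppose that, when $y$ is reached, a vertex $b\in U$ is even in every colour of $L(y)$ and has no neighbour of colour $\mu$ in $B(y)$. After $y$ has been processed, either $b$ is odd in a colour of $L(y)$, or it still has no neighbour of colour $\mu$ in $B(y)$.
\end{claim}

\begin{claimproof}
Switching a chain that contains an even number of neighbours of $b$ changes none of its parities. If some switched chain contains an odd number, then the first such switch makes $b$ odd in the current colour $\gamma$, and this is never undone. Otherwise, apply Lemma~\ref{lem:kempe} to the chains switched under (R2), in turn. Each contains at most one neighbour of $b$, hence none. Rule (R3) does not involve $\mu$.
\end{claimproof}

We can now prove \eqref{eq:inv} by induction along the process. Let $b\in U(x)$, and suppose that, when $x$ is reached, $b$ is even in all colours of $L(y)$ for every $y$ already processed. Under $\varphi$, the vertex $b$ had no neighbour of colour $\mu$ in $B(x)$. By Lemma~\ref{lem:branch}, processing $y$ can recolour a neighbour of $b$ in $B(x)$ only if $y$ is active, lies in $B(x)\setminus\{x\}$ and is adjacent to $b$. Claims~\ref{cl:exchange} and~\ref{cl:bystander}, applied to each such $y$ in turn, show that $b$ acquires no neighbour of colour $\mu$ in $B(x)$. This is \eqref{eq:inv} for $x$.

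At the end, every vertex of every $U(y)$ is odd in a colour of $L$. For inactive $y$ this holds because its vertices were content. As $|U_0|\le d$, we have (a). Finally, if $b\in U_0$ is even in all colours of $L$, then the previous paragraph, with $F$ in place of $B(x)$, gives (b).
\end{proof}

\section{Chordal graphs}\label{sec:chordal}

We now prove Theorem~\ref{thm:main}. The case $\omega=1$ is trivial. If $\omega=2$, then the graph is a forest. Root each non-trivial component at a leaf and colour by depth modulo $3$. Every non-root vertex sees the colour of its parent exactly once, and each root has a single neighbour.

It remains to show that, for $q\ge4$, every chordal graph with $\omega\le q-1$ has an odd colouring with $q$ colours. Throughout this section, $q\ge4$ is fixed and $G$ is a counterexample with as few vertices as possible. Then $G$ is connected and has at least two vertices.

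A non-empty set $F$ is \emph{reducible} if every proper colouring of $G-F$ extends to a proper colouring of $G$ in which all vertices of $F\cup N(F)$ are happy. There is no reducible set. Indeed, $G-F$ has an odd colouring, and vertices outside $F\cup N(F)$ have the same neighbours in $G-F$ as in $G$.

We also need a weaker property. Given a colouring of $K(v)$, call a colour \emph{free} if it does not occur on $K(v)$. The vertex $v$ is \emph{flexible} if $|K(v)|=q-2$ and the following holds.
\begin{quote}
Let $K(v)$ be properly coloured, and let sets of colours $g(u)$, $u\in K(v)$, be given such that some $g(u)$ omits some free colour. Then the colouring extends properly to $B(v)$ so that every vertex of $B(v)$ is happy and $O(u,B(v))\ne g(u)$ for all $u\in K(v)$.
\end{quote}
In particular, suppose that $v$ is flexible, that $G-B(v)$ is properly coloured, and that some vertex of $K(v)$ sees some free colour an even number of times outside $B(v)$. Taking $g(u)=O(u,V\setminus B(v))$, we can make all of $B(v)\cup K(v)$ happy.

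\begin{lemma}\label{lem:lowest}
Let $w$ be an exposed vertex with no exposed child. Then $w$ is flexible and is complete to $B(w)\setminus\{w\}$.
\end{lemma}

\begin{proof}
Write $K=K(w)$, $\Omega=K\cup\{w\}$ and $D=B(w)\setminus\{w\}$. The set $D$ is non-empty: if $K\ne\emptyset$ this is because $w$ is exposed, and otherwise $B(w)=V$. By Lemma~\ref{lem:covered}, the vertices of $D$ are happy in every proper colouring. No vertex of $K$ is complete to $D$. Put $\varepsilon=1$ if $w$ is complete to $D$, and $\varepsilon=0$ otherwise.

For $R\subseteq\Omega$ define
\[
 S(R)=N(R)\cap D,\qquad A(R)=\{a\in\Omega: a\text{ is complete to }S(R)\}.
\]
The set $A(R)$ can only shrink as $R$ grows, and $|A(R)|=\varepsilon$ whenever $S(R)=D$.

\begin{claim}\label{cl:hall}
Every $R\subseteq\Omega$ satisfies $|R|+|A(R)|\le|\Omega|+\varepsilon$.
\end{claim}

\begin{claimproof}
Suppose not. Choose $R$ maximising $|R|+|A(R)|$ and, subject to this, maximal under inclusion. Then $S(R)\ne D$, so $F=D\setminus S(R)$ is non-empty. If $y\in F$, then no vertex of $R$ has a neighbour in $B(y)$, by Lemma~\ref{lem:branch}(i). Thus $F$ is a union of branches. Moreover, $N(F)\subseteq(\Omega\setminus R)\cup S(R)$. We show that $F$ is reducible.

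Let $c$ be a proper colouring of $G-F$. For $b\in A(R)$, the colour $c(b)$ occurs on no other vertex of $\Omega\cup S(R)$. Since $|R|+|A(R)|>|\Omega|$, there is a vertex $a\in R\cap A(R)$. The colour $\mu=c(a)$ is therefore not used on $N(F)$.

Let $U=\Omega\setminus R$, and let $Y\subseteq U$ be non-empty. The choice of $R$ gives
\[
 |A(R)\setminus A(R\cup Y)|\ge|Y|+1 .
\]
Each $b\in A(R)\setminus A(R\cup Y)$ has a non-neighbour in $S(R\cup Y)\setminus S(R)$. This non-neighbour lies in $F$, is adjacent to a vertex of $Y$, and has no neighbour of colour $c(b)$ outside $F$. Hence at least $|Y|$ colours other than $\mu$ are available to vertices of $Y$.

By Hall's theorem we can apply Theorem~\ref{thm:ext} with $d=0$ and $g(u)=O(u,V\setminus F)$. All vertices of $U$ become happy. The other vertices of $F\cup N(F)$ lie in $D$, so they are happy too. Thus $F$ is reducible, a contradiction.
\end{claimproof}

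From now on we use Theorem~\ref{thm:ext} with $F=D$. Let $c$ be a proper colouring of $\Omega$. For $Y\subseteq\Omega$ and $b\in\Omega\setminus A(Y)$, the colour $c(b)$ is available to a vertex of $Y$. By Claim~\ref{cl:hall},
\begin{equation}\label{eq:def}
 \text{at least $|Y|-\varepsilon$ colours of $c(\Omega)$ are available to vertices of $Y$.}
\end{equation}
As $|\Omega|\le q-1$, some colour $\mu$ is missing from $\Omega$. Consider $U=N(D)\subseteq\Omega$. If $\varepsilon=0$, then \eqref{eq:def} is Hall's condition for $U$. If $|\Omega|\le q-2$, then a second colour is missing from $\Omega$. It is available to every vertex of $U$, so Hall's condition holds again. In either case Theorem~\ref{thm:ext}, with $d=0$, shows that $D$ is reducible. We conclude that $\varepsilon=1$ and $|K|=q-2$.

To finish the proof that $w$ is flexible, let $c$ be a proper colouring of $K$ with free colours $\alpha$ and $\mu$. Let sets $g(u)$ be given, with $\mu\notin g(u_0)$ for some $u_0\in K$. Colour $w$ with $\alpha$. Since $w$ is complete to $D$, the colour $\alpha$ is available to no vertex. By \eqref{eq:def}, all but at most one vertex of $\Omega$ can be matched to distinct available colours in $c(K)$.

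Apply Theorem~\ref{thm:ext} with $U=\Omega$ and $d=1$, giving each $u\in K$ the set $g(u)\sd\{\alpha\}$ and giving $w$ the set $c(K)$. A vertex $u\in K$ is then odd in precisely the colours of $g(u)\sd O(u,B(w))$, and $w$ is odd in precisely the colours of $O(w,V)$. We are therefore done unless some $e\in\Omega$ is even in every colour. In that case $e$ has no neighbour of colour $\mu$ in $D$, and every other vertex of $\Omega$ is odd in a colour of $c(K)$.

If $e\in K$, exchange $\alpha$ and $\mu$ throughout $B(w)$. The only neighbour of $e$ in $B(w)$ with either colour is $w$, so $e$ becomes odd in $\alpha$. Parities in the colours of $c(K)$ are unaffected, and we are done.

If $e=w$, then $\mu$ does not occur in $B(w)$. Since $w$ is even in each $\gamma\in c(K)$, there is a vertex $y_\gamma\in D$ of colour $\gamma$. Recolouring one vertex $y_\gamma$ with $\mu$ keeps the colouring proper and makes $w$ happy. It violates the condition at $u\in K$ only if, before the change,
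\[
 g(u)\sd O(u,B(w))=\{\gamma,\mu\}.
\]
This is impossible for $u=u_0$, and each other $u$ excludes at most one $\gamma$. So at most $|K|-1$ of the $|K|$ choices are excluded, and any other choice completes the proof.
\end{proof}

We next move one level up, where we can arrange the parity that flexibility asks for.

\begin{lemma}\label{lem:parent}
Let $p$ be a vertex whose exposed children are $w_1,\dots,w_s$, where $s\ge1$, and suppose that $w_1$ is flexible. Then $B(p)$ is reducible in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s=1$;
\item $q\ge5$, and no $w_i$ has an exposed child.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a proper colouring of $G-B(p)$, and let $\alpha$ and $\mu$ be two colours missing from $K(p)$. Colour $p$ with $\alpha$, and colour the rest of $B(p)\setminus B(w_1)$ greedily, in order, without using $\mu$. This gives a proper colouring $\varphi$ of $G-B(w_1)$.

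Since $|K(w_1)|=q-2$, the clique $K(p)\cup\{p\}$ has at most one vertex outside $K(w_1)$. Call it $z$ if it exists. It lies in $K(p)$ and has no neighbour in $B(w_1)$. By Lemma~\ref{lem:covered} and the flexibility of $w_1$, it suffices to recolour vertices of $B(p)\setminus B(w_1)$ properly so that
\begin{enumerate}[label=(C\arabic*)]
\item $w_2,\dots,w_s$ and $z$ are happy, and
\item some vertex of $K(w_1)$ sees some colour missing from $K(w_1)$ an even number of times outside $B(w_1)$.
\end{enumerate}

First try recolouring $p$ with $\mu$. Each of $w_2,\dots,w_s$ then sees $\mu$ exactly once. Also, $\alpha$ is missing from $K(w_1)$ and from the coloured neighbours of $p$. We are done unless $z$ exists and is unhappy. In that case return to $\varphi$, in which $z$ sees $\alpha$ an odd number of times. We shall not change the set of vertices coloured $\alpha$, so $z$ stays happy.

If $w_2,\dots,w_s$ are all happy in $\varphi$, then (C2) holds for $p$ and $\mu$, and we are done. This covers case~(i).

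In case (ii), consider each $i\ge2$ for which $w_i$ is unhappy. As $|K(w_i)|=q-2\ge3$ by Lemma~\ref{lem:lowest}, we can choose $u_i\in K(w_i)\setminus\{p,z\}$. Then $u_i\in K(w_1)$ and $\varphi(u_i)\ne\alpha$. The unhappy vertex $w_i$ has a second neighbour $y_i$ of colour $\varphi(u_i)$. This vertex lies in $B(w_i)$ and is not adjacent to $u_i$. Recolour each such $y_i$ with $\mu$. Now (C1) holds.

Fix one of these indices $i$. If $u_i$ sees $\mu$ an even number of times, then (C2) holds. Otherwise exchange the colours of $w_i$ and $y_i$, neither of which is $\alpha$. By Lemma~\ref{lem:lowest}, the vertex $w_i$ is adjacent to all other vertices of $B(w_i)\cup K(w_i)$. So each of the two colours occurs just once on this set, the colouring stays proper, and $w_i$ stays happy. The vertex $u_i$ gains exactly one neighbour of colour $\mu$, which gives (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
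The first vertex $v_1$ has $K(v_1)=\emptyset$, so it is exposed and not flexible. By Lemma~\ref{lem:lowest}, it has an exposed child.

Suppose that $q\ge5$, and let $p$ be the latest vertex with an exposed child. Its exposed children have no exposed child. By Lemmas~\ref{lem:lowest} and~\ref{lem:parent}(ii), the set $B(p)$ is reducible, a contradiction.

Now let $q=4$.

\begin{claim}\label{cl:twins}
No vertex has two distinct flexible children $w,w'$ with $K(w)=K(w')$.
\end{claim}

\begin{claimproof}
Suppose that $K(w)=K(w')=\{u,u'\}$, and take a proper colouring of $G-(B(w)\cup B(w'))$. Flexibility, with $g(u)=g(u')=\emptyset$, gives a colouring of $B(w')$ in which all its vertices are happy. Let $T$ be the resulting set $O(u,B(w'))$. Flexibility with $g(u)=T$ and $g(u')=\emptyset$ gives a second such colouring, with $O(u,B(w'))=T'\ne T$.

Both $|T|$ and $|T'|$ have the parity of $|N(u)\cap B(w')|$, so $|T\sd T'|\ge2$. Neither set contains the colour of $u$. Hence $T\sd T'$ contains a free colour. For one of the two colourings, $u$ sees this colour an even number of times outside $B(w)$. The flexibility of $w$ now shows that $B(w)\cup B(w')$ is reducible, a contradiction.
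\end{claimproof}

We show, from the latest vertex backwards, that every exposed vertex $p$ is flexible. For $p=v_1$ this is the required contradiction.

By Lemma~\ref{lem:lowest} we may assume that $p$ has exposed children. They are flexible by induction, and there are at least two of them by Lemma~\ref{lem:parent}(i). For each of them, $K(w)$ is a two-element subset of $K(p)\cup\{p\}$ containing $p$. These subsets are distinct by Claim~\ref{cl:twins}, and $|K(p)|\le2$. So there are exactly two exposed children $w_1,w_2$, and
\[
 K(p)=\{a_1,a_2\},\qquad K(w_1)=\{p,a_1\},\qquad K(w_2)=\{p,a_2\}.
\]
Let $K(p)$ be properly coloured, with free colours $\alpha$ and $\mu$. Let $g(a_1)$ and $g(a_2)$ be given, where by symmetry $\mu\notin g(a_1)$. Put $X=B(p)\setminus(B(w_1)\cup B(w_2))$. Colour $p$ with $\alpha$, and the rest of $X$ greedily without $\mu$.

Colour $B(w_2)$ using the flexibility of $w_2$, with the set $g(a_2)\sd O(a_2,X)$ at $a_2$ and the empty set at $p$. Then colour $B(w_1)$ using the flexibility of $w_1$, with the set $g(a_1)\sd O(a_1,X)$ at $a_1$ and the set $O(p,V\setminus B(w_1))$ at $p$. This is allowed because the set at $a_1$ omits $\mu$, which is missing from $K(w_1)$.

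The vertex $a_1$ has no neighbour in $B(w_2)$, and $a_2$ has none in $B(w_1)$. Hence $O(a_i,B(p))\ne g(a_i)$ for $i=1,2$. The vertex $p$ and the vertices of $B(w_1)\cup B(w_2)$ are happy by construction, and those of $X\setminus\{p\}$ are happy by Lemma~\ref{lem:covered}. So $p$ is flexible.
\end{proof}

\section{$k$-trees and other consequences}\label{sec:ktrees}

A $k$-tree is chordal and has clique number $k+1$. Up to renaming the colours, it has exactly one proper $(k+1)$-colouring. Theorem~\ref{thm:main} therefore proves Conjecture~\ref{conj:KO} and determines $\chio$ on this class.

\begin{corollary}
Let $G$ be a $k$-tree. Then $\chio(G)=k+1$ if the proper $(k+1)$-colouring of $G$ is odd, and $\chio(G)=k+2$ otherwise.
\end{corollary}

\begin{remark}
The second value occurs for every $k\ge1$ (compare~\cite{KO}), so Theorem~\ref{thm:main} is sharp for every $\omega\ge2$. Take a clique $\{w,a_1,\dots,a_k\}$ and, for each $i$, add a vertex $y_i$ adjacent to all of the clique except $a_i$. With $k+1$ colours, $y_i$ must receive the colour of $a_i$. Then $w$ sees every colour other than its own exactly twice.
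\end{remark}

A planar graph has $\omega\le4$. A connected graph that is not complete has $\omega\le\Delta$, and every proper colouring of a complete graph is odd. Hence the conjectures of~\cite{PS} and~\cite{CPS} hold for chordal graphs.

\begin{corollary}
Every chordal graph $G$ satisfies $\chio(G)\le\Delta(G)+1$. If $G$ is also planar, then $\chio(G)\le5$.
\end{corollary}

\section{Conclusion}

On chordal graphs the parity condition costs at most one colour, so $\chio$ is either $\omega$ or $\omega+1$. For $k$-trees it is easy to tell which value occurs. We have not considered the complexity of this decision for chordal graphs in general.

Theorem~\ref{thm:main} does not pass to subgraphs: the cycle $C_5$ has treewidth two and needs five colours. Lemmas~\ref{lem:covered} and~\ref{lem:kempe} both rely on the chords being edges of the graph. It would be interesting to know whether the loss is nevertheless bounded.

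\begin{question}
Is there a constant $C$ such that every graph $G$ of treewidth $k$ satisfies $\chio(G)\le k+C$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BHKM}
R.~Belmonte, A.~Harutyunyan, N.~K\"ohler and N.~Melissinos.
Odd chromatic number of graph classes.
arXiv:2303.03225, 2023.

\bibitem{CPS}
Y.~Caro, M.~Petru\v{s}evski and R.~\v{S}krekovski.
Remarks on odd colorings of graphs.
\emph{Discrete Applied Mathematics}, 321:392--401, 2022.

\bibitem{CLS}
D.~W. Cranston, M.~Lafferty and Z.-X. Song.
A note on odd colorings of 1-planar graphs.
\emph{Discrete Applied Mathematics}, 330:112--117, 2023.

\bibitem{FG}
D.~R. Fulkerson and O.~A. Gross.
Incidence matrices and interval graphs.
\emph{Pacific Journal of Mathematics}, 15:835--855, 1965.

\bibitem{HKTB}
M.~Hossain, S.~Kumar, V.~Tripathi and M.~G.~A.~H. Baig.
Odd chromatic number of graph classes: bounds and structural results.
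arXiv:2611.29332, 2026.

\bibitem{JLS}
A.~Jim\'enez, C.~N. Lintzmayer and M.~Sambinelli.
Proper conflict-free 7-coloring of planar graphs.
arXiv:2608.00555, 2026.

\bibitem{KO}
M.~Kashima and K.~Ozeki.
Odd coloring of $k$-trees.
Preprint, 2025.

\bibitem{PS}
M.~Petru\v{s}evski and R.~\v{S}krekovski.
Colorings with neighborhood parity condition.
\emph{Discrete Applied Mathematics}, 321:385--391, 2022.

\end{thebibliography}

\end{document}
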